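\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\FF}{\mathbb F}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}\newcommand{\eps}{\varepsilon}

\title{Homological connectivity of random hypergraphs\\ of arbitrary uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
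We study the simplicial complex generated by random $r$-subsets of an $n$-set, where $r=r(n)$ is arbitrary. For every fixed $j$ we show that, as the sets are added one by one, the reduced integer homology in degrees up to $j$ vanishes from a single moment on, namely when the last minimal obstruction disappears. We also locate this moment asymptotically for $r=o(n)$. Such results were known for bounded $r$. For growing $r$ new obstructions take over: the decisive type changes near $r=n^{1/2},n^{2/3},\dots,n^{1-1/j}$.
\end{abstract}

\section{Introduction}

The connectivity of a random graph is decided by its smallest obstruction. Erd\H os and R\'enyi~\cite{ER} found the threshold, and Bollob\'as and Thomason~\cite{BT} showed that the random graph process is connected as soon as it has no isolated vertex. For random complexes with a complete lower skeleton, the corresponding homological threshold is due to Linial and Meshulam~\cite{LM} and Meshulam and Wallach~\cite{MW}. Integer coefficients were reached in~\cite{HKP,LP,NP}.

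Cooley, Haxell, Kang and Spr\"ussel~\cite{CHKS} considered instead the complex generated by a random $3$-uniform hypergraph. Here the vanishing of homology is not monotone. They nevertheless proved a hitting time theorem over $\FF_2$ for degrees $0$ and $1$. Cooley, Del Giudice, Kang and Spr\"ussel extended it to every fixed edge size and degree~\cite{CDKS1}, and then to cohomology with coefficients in any fixed abelian group~\cite{CDKS2}. With the group $\QQ/\ZZ$, the latter statement covers integer homology, about which Newman and Paquette had asked~\cite{NP}.

All these results need edges of bounded size. For growing edge size we know of a sharp threshold only for ordinary connectivity~\cite{BL}; see~\cite{Kahle} for bounds on the related neighbourhood complexes. The aim of this paper is to remove the restriction on the edge size entirely.

\subsection{Definitions and model}

Fix $j\ge1$, let $j+2\le r=r(n)\le n$ and put $q=r/n$. Let $e_1,e_2,\dots$ be independent uniform $r$-subsets of $[n]$, called \emph{edges}. We identify an edge with its index. The complex $\cH_m$ consists of all singletons and all subsets of $e_1,\dots,e_m$. Repeated edges are allowed for convenience; see Section~\ref{sec:repeat}.

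Homology has integer coefficients. A non-empty complex is \emph{homologically $j$-connected}, or \emph{$j$-acyclic}, if $\tilde H_i=0$ for all $i\le j$. It then has this property for all coefficient groups at once.

For a set $B$ of edges, $N(B)$ is their intersection. For a set $A$ of vertices, $N(A)$ is the set of edges present that contain $A$. We write $A+v$ and $A-v$ for adding and removing an element.

\begin{definition}
An \emph{$(a,b)$-cell} is a pair $(A,B)$, where $A$ is a set of $a$ vertices, $B$ is a set of $b$ edges and $A\subset N(B)$. An \emph{extension} of it is a pair $(v,e)$ with $v\notin A$, $e\notin B$ and $A+v\subset N(B+e)$. A \emph{copy of $M_{a,b}$} is an $(a,b)$-cell that has no extension, although $N(B)\ne A$ and $N(A)\ne B$.

An \emph{obstruction} is an isolated vertex, or a copy of $M_{a,b}$ with $a,b\ge1$ and $a+b=j+1$.
\end{definition}

The obstructions of~\cite{CHKS,CDKS1} are copies of $M_{j,1}$, together with a cycle that certifies non-triviality. Those with $b\ge2$ play no role there.

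\subsection{Main results}

An event holds \emph{with high probability} (\emph{whp}) if its probability tends to $1$ as $n\to\infty$. Our first result locates the threshold.

\begin{thm}\label{thm:threshold}
Let $r\to\infty$ and $r=o(n)$. Let $a,b\ge1$ with $a+b=j+1$, and put $\mu=nq^{b+1}$. Suppose that
\[
\bigl(b=1\text{ or }nq^b\gg\log n\bigr)\quad\text{and}\quad\bigl(a=1\text{ or }\mu\ll\log n\bigr),
\]
and set
\[
\bar m=\frac{a\log n+b\log^+(1/\mu)}{q^a\,(1-e^{-\mu})}.
\]
Then for every $\eps>0$, with high probability
\begin{itemize}
\item $\cH_m$ is not homologically $j$-connected for any $m\le(1-\eps)\bar m$;
\item $\cH_m$ is homologically $j$-connected for all $m\ge(1+\eps)\bar m$.
\end{itemize}
If instead $b\ge2$ and $nq^b\sim c_0\log n$ with $0<c_0<\infty$, the same holds with $\bar m$ as defined after~\eqref{eq:Phi}. In that case $\bar mq^{a+1}\sim(a+1-c_0)\log n$ if $c_0<a+1$, and $\bar mq^{a+1}\to-\log(1-\frac{a+1}{c_0})$ if $c_0>a+1$.
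\end{thm}

Up to passing to subsequences, these cases cover every $r\to\infty$ with $r=o(n)$. For $j=1$, the notion studied in~\cite{CHKS}, one formula suffices:
\[
\bar m=\frac nr\cdot\frac{\log n+\log^+(n/r^2)}{1-e^{-r^2/n}}.
\]
Our main result is the hitting time theorem, with no restriction on $r$.

\begin{thm}\label{thm:hit}
Fix $j\ge1$ and let $j+2\le r(n)\le n$. Let $\tau$ be the time at which the last obstruction disappears. With high probability, $\cH_m$ is homologically $j$-connected over $\ZZ$ for all $m\ge\tau$, and for no $m<\tau$.
\end{thm}

The proof shows that the last obstruction to disappear may be taken to be an isolated vertex or a copy of $M_{a,b}$, with $(a,b)$ as in Theorem~\ref{thm:threshold}. The new case of Theorem~\ref{thm:hit} is $r\to\infty$, but we include a proof for bounded $r$ as well.

\subsection{Paper overview and proof methods}

Section~\ref{sec:prelim} divides the range of $r$ into cases and collects some tools. Section~\ref{sec:min} determines when obstructions exist. Section~\ref{sec:sub} treats the times before $\tau$, by induction on $j$, and Section~\ref{sec:super} treats the times from $\tau$ on.

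Unlike~\cite{CHKS,CDKS1,CDKS2}, we do not count cocycles. We show that a new random edge kills, in expectation, a definite proportion of any quotient of the homology. Once a few local defects have been set aside, this proportion is much larger than the rate at which obstructions are destroyed. The last $o(m)$ edges therefore remove everything except the defects.

Several ingredients are borrowed. Averaging over cones goes back to~\cite{LM,MW}; see also~\cite{LMM}. Tracking dimensions as faces are added, and passing from fields to $\ZZ$ by a torsion bound, come from~\cite{HKP,LP,NP}. The use of acyclic links to prevent the birth of new classes is standard, and appears for random flag complexes in~\cite{Mehta}. Covering the subcritical range by a few long-lived obstructions is the strategy of~\cite{CHKS}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Intuition: which obstruction is the last?}

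There are about $n^am^bq^{ab}$ cells of type $(a,b)$. Each has about $nq^b$ candidate vertices and $mq^a$ candidate edges for an extension. The expected number of extensions is thus $nmq^{j+2}$, whatever the type. So we expect a threshold where $nmq^{j+2}$ is logarithmic, decided by the most numerous type. This is the type with $nq^{b+1}\lesssim1\lesssim nq^b$. When some $nq^i$ is itself between constant and logarithmic order, extensions are strongly correlated, and this explains the corrections in Theorem~\ref{thm:threshold}.

\subsection{Basic facts and notation}

An event holds \emph{with overwhelming probability} (\emph{wop}) if it fails with probability $n^{-\omega(1)}$. We take union bounds over polynomially many such events without comment, and we ignore rounding. The positive constants $c,\gamma$ (small) and $C$ (large) may change from line to line. The function $\eta=\eta(n)$ tends to $0$ sufficiently slowly. In particular, every fixed power of $1/\eta$ is $o(\log n)$, and is $o(r)$ if $r\to\infty$.

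We use Chernoff bounds for binomial and hypergeometric variables. For a binomial variable $X$ they give
\begin{equation}\label{eq:tail}
\Pr(X\le x)\le e^{-(1-o(1))\EE X}\qquad\text{if }x=o(\EE X).
\end{equation}
Any $h$ prescribed vertex--edge incidences are present with probability at most $q^h$. Hence, for bounded $i$ and among polynomially many edges, wop any $i$ edges share at most $1/\eta$ vertices if $nq^i\le n^{-\gamma}$. They share $(1+o(1))nq^i$ vertices if $nq^i\gg\log n$. The same holds for the number of edges through $i$ vertices, with $mq^i$ in place of $nq^i$.

We sometimes expose the hypergraph vertex by vertex. An edge contains the next vertex with probability equal to its density among the unexposed vertices. This gives the following fact.
\begin{itemize}
\item[(V)] If $r\ge n^\gamma$ and at most $(1-\eta/2)n$ vertices have been exposed, then the next vertex joins the edges independently, and wop each with probability at least $(1-\eta/4)q$.
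\end{itemize}

For a set $F$ of edges, let $\cD(F)$ be the complex they generate, without isolated vertices, and let $\cD_m=\cD([m])$. It has the same homology as the nerve of $F$~\cite{Dowker}. We also use the following form of the nerve theorem, which is immediate from the Mayer--Vietoris spectral sequence (cf.~\cite{Meshulam}). If a complex is covered by subcomplexes, and every non-empty intersection of at most $h+1$ of them is $h$-acyclic, then the complex and the nerve have the same homology up to degree $h$.

\subsection{The cases}

Wop every $(j+2)$-set lies in more than $j+2$ of the first $n^{j+3}$ edges. From then on there is no obstruction, and the $(j+1)$-skeleton is complete even after deleting $j+1$ edges. So we only consider $m\le n^{j+3}$.

If $q\to0$, the last isolated vertex whp disappears at time $(1+o(1))q^{-1}\log n$, by the first and second moment methods. If $q\ge n^{-o(1)}$, then wop any $j+2$ edges share more than $j$ vertices. Then the nerve is always $j$-acyclic, the only obstructions are isolated vertices, and both theorems follow.

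Passing to subsequences, we may thus assume that $q\le n^{-\gamma}$, and that all ratios we compare have limits in $[0,\infty]$. Let $b\le j$ be maximal such that $b=1$ or $nq^b=\Omega(\log n)$. Put
\[
a=j+1-b,\qquad u=nq^b,\qquad\mu=qu,\qquad\lambda(m)=mq^{a+1}.
\]
Then $a=1$ or $\mu=o(\log n)$, and we may assume that one of the following holds.
\begin{itemize}
\item[(A)] $r$ is constant, and so $b=1$.
\item[(B)] $r\to\infty$, $\mu\le n^{-\gamma}$, and $b=1$ or $u\gg\log n$.
\item[(C)] $\mu\ge n^{-o(1)}$.
\item[(D)] $b\ge2$ and $u\sim c_0\log n$ with $c_0\ge a+1$.
\item[(E)] $b\ge2$ and $u\sim c_0\log n$ with $0<c_0<a+1$.
\end{itemize}
From now on a \emph{cell} is an $(a,b)$-cell for this pair $(a,b)$. Isolated vertices and copies of $M_{a,b}$ are \emph{principal} obstructions.

Let $\pi$ be the probability that a random edge contains a given $a$-set and a further vertex of a given $u$-set containing it. Then $\pi\asymp q^a\min(1,\mu)$, and $\pi\sim q^a(1-e^{-\mu})$ if $r\to\infty$. Let $\bar\Lambda=a\log n+b\log^+(1/\mu)$. In cases (A)--(C) we take $\bar m=\bar\Lambda/\pi$.

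In cases (D) and (E), put $p_y=e^{-u}u^y/y!$ and
\begin{equation}\label{eq:Phi}
\Phi(m)=m^b\sum_{y>a}p_y\,e^{-\lambda(m)(y-a)},
\end{equation}
and let $\bar m$ be the largest $m$ with $\Phi(m)\ge1$. With $\lambda=\lambda(m)$ and $x=ue^{-\lambda}$, the sum equals $e^{-u}u^a\sum_{z\ge1}x^z/(z+a)!$. Hence
\begin{equation}\label{eq:logPhi}
\log\Phi(m)=b\log m-u(1-e^{-\lambda})-\lambda+O(\log\log n).
\end{equation}
Here $b\log m\sim(a+1)\log n\sim\bar\Lambda$ when $\lambda=n^{o(1)}$. This gives the values in Theorem~\ref{thm:threshold}. If $c_0=a+1$, it gives $1\ll\lambda(\bar m)\ll\log n$. Throughout case (D) we have $u(1-e^{-\lambda(\bar m)})\sim\bar\Lambda$.

In all cases set
\[
m_1=\bar m/\log^3n,\qquad m_-=(1-\eta)\bar m,\qquad m_+=\bar m\log^3n.
\]
At any time $n^{o(1)}\bar m$, the expected number of cells is $e^{(1+o(1))\bar\Lambda}$. Outside case (C), wop every $a$-set lies in at least $n^\gamma$ of the first $m_1$ edges.

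\subsection{Three tools}

The first tool is the method of acyclic carriers.

\begin{lem}\label{lem:cone}
Let $\cC$ be a chain complex, bounded below, with subcomplexes $\cC(D)$ that increase with the set $D$. Suppose that for each $h<i$ the group $\cC_h$ has a basis whose elements are labelled by sets, such that
\begin{itemize}
\item $\cC_h(D)$ is spanned by the basis elements whose label is contained in $D$;
\item $H_h(\cC(D))=0$ whenever $D$ is the label of a basis element of degree $h$.
\end{itemize}
Then $H_h(\cC(D))=0$ for all $D$ and all $h<i$. Moreover, there is a projection $P=\mathrm{id}-\psi\partial$ of $\cC_i$ onto its cycles that maps each $\cC_i(D)$ into itself.
\end{lem}

\begin{proof}
We construct $\psi\colon\cC_h\to\cC_{h+1}$ for $h<i$, preserving every $\cC(D)$ and satisfying $\partial\psi+\psi\partial=\mathrm{id}$. If $x$ is a basis element with label $D$, then by induction $x-\psi\partial x$ is a cycle of $\cC(D)$. Let $\psi x$ be a filling of it in $\cC(D)$. Both claims follow.
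\end{proof}

The second tool follows the two-round argument of~\cite{HKP}.

\begin{lem}\label{lem:gen}
Let $Z_0\le Z\le\ZZ^d$ with $d\le n^C$, and let $Z_1,\dots,Z_h$ be independent, identically distributed subgroups of $Z$. Assume that each $Z_i$ is rationally spanned by elements of it with entries at most $\exp(n^C)$ in absolute value. Suppose that
\[
\EE\dim\langle\varphi(Z_1)\rangle\ge\theta\dim L
\]
for every vector space $L$ over $\QQ$ or $\FF_p$ and every homomorphism $\varphi\colon Z/Z_0\to L$ whose image spans $L$. If $\theta h\gg\log n$, then wop $Z=Z_0+\dots+Z_h$.
\end{lem}

\begin{proof}
Over a fixed field, each subgroup multiplies the expected dimension of the remaining quotient by at most $1-\theta$. So $h/2$ subgroups leave a non-zero quotient with probability at most $de^{-\theta h/2}$. Apply this over $\QQ$ to the first half. The remaining quotient is wop finite, and its order is at most $\exp(n^{O(1)})$ by Hadamard's inequality. Now apply the bound to the second half, for each of the $n^{O(1)}$ primes dividing this order.
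\end{proof}

Our $Z_i$ will be groups of cycles or boundaries, so the assumption on entries holds by Cramer's rule. The third tool concerns supports of cocycles on a simplex.

\begin{lem}\label{lem:support}
Fix $h\ge1$. Let $\cM$ be a non-empty family of $(h+1)$-subsets of a $y$-set $Y$, such that no $(h+2)$-subset contains exactly one member. Then one of the following holds.
\begin{enumerate}
\item $\cM$ contains all $y-h$ supersets of some $h$-set.
\item $y\ge h+2$, and $\cM$ contains one of at most $C^{y-h-1}$ families that depend only on $Y$, each of size between $(y-h)+\frac{y-h-1}{h+1}$ and $2y$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $S\in\cM$. For each $v\notin S$ choose $x_v\in S$ with $S-x_v+v\in\cM$, and let $x$ be a most frequent value. If the first alternative fails, then $S-x+w\notin\cM$ for some $w\notin S$. For each $v$ with $x_v=x$, the set $S-x+v+w$ contains a second member of $\cM$, and this member contains both $v$ and $w$. The members found are distinct, and there are at most $y^{h+2}(h+1)^{2y}$ choices for them.
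\end{proof}

\section{Minimal obstructions}\label{sec:min}

In cases (D) and (E) we use two estimates. First, a set $B$ of $b$ edges has $|N(B)|=y$ with probability $(1+o(1))p_y$, uniformly for $y\le\log^2n$, and wop larger values do not occur. This is the Poisson approximation of the hypergeometric distribution. It remains true after exposing up to $b-1$ edges of $B$, since wop the size of their intersection is $1+O(n^{-\gamma})$ times its mean. Second, after exposing boundedly many edges, any $h\le\log^3n$ given $(a+1)$-sets lie in none of the other first $m\le m_+$ edges with probability $(1+o(1))e^{-\lambda(m)h}$.

Also, for fixed $\theta>1$ and $\lambda(m)\ge c$,
\begin{equation}\label{eq:decay}
\Phi(\theta m)=o(\Phi(m)),
\end{equation}
even if a factor $y^a$ is inserted in the sum defining $\Phi(\theta m)$. This holds termwise if $\lambda(m)\to\infty$, and by~\eqref{eq:logPhi} otherwise.

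\begin{lem}\label{lem:gone}
Fix $\eps>0$. Whp there is no principal obstruction from time $(1+\eps)\bar m$ on, and no obstruction from time $m_+$ on. Moreover, the only other types that occur from time $m_-$ on are $M_{a-1,b+1}$ in case (C), and $M_{a+1,b-1}$ in cases (D) and (E).
\end{lem}

\begin{proof}
Isolated vertices disappear in time, since $\bar m\ge q^{-1}\log n$. In cases (A)--(C), a cell has no extension among the first $m$ edges with probability at most $e^{-(1-o(1))\pi m}+n^{-\omega(1)}$. Apply this with $m=(1+\eps)\bar m$ to the cells present at time $m_+$, and with $m=m_+$ to all cells.

In cases (D) and (E), consider cells with $B\subset[2m]$ and $N(B)\ne A$ that have no extension in $[m]$. Their expected number is $O(m^b\sum_{y>a}y^ap_ye^{-\lambda(m)(y-a)})$. By~\eqref{eq:decay}, the sum over $m=2^i(1+\eps)\bar m\le m_+$ is $o(1)$. By time $m_+$, wop every $(a+1)$-set lies in at least $\log^2n$ edges, so there are no later copies of $M_{a,b}$.

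A copy $(A,B)$ of any type has $N(B+e)=A$ for every $e\in N(A)\setminus B$, and $N(A+v)=B$ for every $v\in N(B)\setminus A$. The concentration of intersection sizes and degrees leaves only the listed types. From time $m_+$ on, the first is impossible because all $a$-sets lie in many edges. The second is wop impossible because each of the at least $\log^2n-b$ further edges through $A$ meets $N(B)\setminus A$ with probability at least $1/2$.
\end{proof}

\begin{lem}\label{lem:persist}
Fix $\eps>0$. Whp there is a principal obstruction at every time in $[m_1,(1-\eps)\bar m]$. In cases (D) and (E), whp there is also one at any given time $m\ge m_1$ with $\Phi(m)\to\infty$.
\end{lem}

\begin{proof}
\emph{Cases (A)--(C).} If $\mu=\Omega(\log n)$, then $\bar m\sim q^{-1}\log n$ and an isolated vertex will do. So let $\mu=o(\log n)$.

Expose the first $m_1/2$ edges. Since $\pi m_1=o(1)$, whp there are $e^{(1-o(1))\bar\Lambda}$ cells without an extension. If $u\le\log^2n$, keep only one of them for each edge set $B$. In case (C), keep only one for each vertex set $A$. This loses a factor $n^{o(1)}$.

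A new edge extends two given remaining cells with probability $o(1/\bar m)$. In case (C) the probability is at most $q^{a+1}\le n^{-\gamma}/\bar m$. Otherwise, if the edge sets coincide, it is at most $q^{a+1}=O(\pi/\log^2n)$. If the edge sets $B,B'$ differ, then $N(B)\cap N(B')$ properly contains neither vertex set, so the probability is $O(q^a\mu^2)$.

Each cell stays without an extension until time $(1-\eps)\bar m$ with probability $e^{-(1-\eps+o(1))\bar\Lambda}$. For two cells, the joint probability is at most $1+o(1)$ times the product. Chebyshev's inequality settles cases (A) and (B).

In case (C) we also require some edge in $(m_1/2,m_1]$ to contain $A$, so that $N(A)\ne B$. An edge meets $N(B)$ in exactly $A$ with probability $q^an^{-o(1)}$, so this costs a factor $n^{-o(1)}$. The probability that one edge serves two given cells is at most $n^{-\gamma}$. The second moment estimate is therefore unchanged.

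\emph{Cases (D) and (E).} Let $m_1\le m'\le m''\le\bar m$. Count the $b$-sets $B\subset[m']$ with $a<|N(B)|\le\log^2n$ whose $a$ smallest common vertices give a cell with no extension in $[m'']$. The mean is asymptotic to $(m'/m'')^b\Phi(m'')/b!$, provided that this tends to infinity. For two different sets $B$, the sizes of the intersections are independent given the shared edges. If both are counted, the two families of $(a+1)$-sets that must stay uncovered are disjoint. By the two estimates above and Chebyshev's inequality, whp some copy of $M_{a,b}$ lasts throughout $[m',m'']$.

Apply this to $[m,m]$, to $[\delta\bar m,(1-\eps)\bar m]$ and to $[m_1,\delta\bar m]$, for a small constant $\delta$. The second interval works by~\eqref{eq:decay}. For the third it suffices that $\Phi(\delta\bar m)\ge\log^{4b}n$. With $\lambda=\lambda(\bar m)$, equation~\eqref{eq:logPhi} gives
\[
\log\Phi(\delta\bar m)\ge u(e^{-\delta\lambda}-e^{-\lambda})+(1-\delta)\lambda-O(\log\log n).
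\]
If $\lambda\ge K\log\log n$ for a large constant $K$, the second term suffices. Otherwise the first is $\Omega(\sqrt{\log n})$ for $\delta=1/(2K)$.
\end{proof}

\begin{cor}\label{cor:tau}
Whp there is a time $\tau_*\in(m_-,(1+\eta)\bar m]$ such that principal obstructions exist at all times in $[m_1,\tau_*)$ and at no later time.
\end{cor}

\begin{proof}
As $\eta\to0$ slowly, the two lemmas hold with $\eps=\eta$. A principal obstruction survives the deletion of any single edge outside some set of at most $b+1$ edges. The edges are exchangeable, so the probability that $\cH_m$ has a principal obstruction while $\cH_{m-1}$ has none is at most $(b+1)/m$. The sum over $m_-\le m\le(1+\eta)\bar m$ is $O(\eta)$.
\end{proof}

\section{The subcritical case}\label{sec:sub}

We show that whp $\cH_m$ is not $j$-acyclic for any $m<\tau_*$. The induction on $j$ starts from ordinary connectivity.

\begin{lem}\label{lem:conn}
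Whp $\cH_m$ is connected exactly from the time when the last isolated vertex disappears. Wop $\cD([m]\setminus I)$ is connected for all $m\ge q^{-1}\log^2n$ and $|I|\le1$.
\end{lem}

\begin{proof}
Let $qm\ge\frac12\log n$. If $\cD_m$ is disconnected, then some set of size $y\in[r,n/2]$ contains $h=\lceil y/r\rceil$ edges and is crossed by no edge. We have $x^r+(1-x)^r\le e^{-rx/2}$ for $x\le1/2$. So the probability is at most
\[
\sum_y\binom ny m^h(y/n)^{rh}e^{-qy(m-h)/2}\le\sum_{y\ge r}\bigl(e\,m^{2/r}e^{-qm/4}\bigr)^y.
\]
This is $n^{-\omega(1)}$ if $r\to\infty$ or $qm\ge\log^2n$. For bounded $r$, the first statement is proved in~\cite{Poole}.
\end{proof}

Let $\bar m'$ be the threshold for $j-1$, with $\bar m'=q^{-1}\log n$ if $j=1$. For $j\ge2$ we assume Theorem~\ref{thm:hit} for $j-1$, with hitting time $(1+o(1))\bar m'$, and also Corollary~\ref{cor:stable} below for $j-1$. If $a=1$, then $\bar m'\sim q^{-1}\log n$. If $a\ge2$, then $\bar m'\asymp q\bar m$ in cases (A)--(C), and $c\le\bar m'q^a\le C\log n$ in cases (D) and (E).

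For a set $B$ of edges, let $\cT_B$ be the complex generated by the traces $e\cap N(B)$ of the other edges present.

\begin{lem}\label{lem:nontrivial}
Let $B\subset[m]$ with $1\le|B|\le j$ and $\tilde H_{j-|B|}(\cT_B)\ne0$. If $\cD([m]\setminus I)$ is $(j-1)$-acyclic for every non-empty $I\subset B$, then $H_j(\cD_m)\ne0$.
\end{lem}

\begin{proof}
Let $\mathcal N$ be the nerve of $[m]$, and let $\mathcal N'=\bigcup_{e\in B}(\mathcal N-e)$. By Mayer--Vietoris, $\mathcal N'$ is $(j-1)$-acyclic, so $H_j(\mathcal N)$ maps onto $H_j(\mathcal N,\mathcal N')$. The latter is the reduced homology of the link of $B$ in degree $j-|B|$. This link is the nerve of the traces.
\end{proof}

\begin{lem}\label{lem:early}
Whp $\cH_m$ is not $j$-acyclic for any $m\le m_1$.
\end{lem}

\begin{proof}
Fix a bounded set $I$ of edges. The process without $I$ is a copy of the original one. Its last obstruction for $j-1$ is independent of $I$, so whp no edge of $I$ contains its vertex set. It is then also an obstruction in the original process. Hence whp, whenever $\cH_m$ is $(j-1)$-acyclic, so is $\cD([m]\setminus I)$, and $m\ge\bar m'/2$.

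By Lemma~\ref{lem:nontrivial}, it suffices to find a set $B$ among boundedly many given edges with $\tilde H_{j-|B|}(\cT_B)\ne0$ throughout $[\bar m'/2,m_1]$.

Suppose that $\mu\to0$. Take $B=[b]$, so that whp $y=|N(B)|\sim u$. Let $p$ be the probability that a given $a$-subset of $N(B)$ is the trace of an edge by time $\bar m'/2$. Then $p\ge c\min(1,\log n/u)$, and $p\to1$ in case (A). These events are pairwise negatively correlated. Given such an event, the set acquires an extension by time $m_1$ with probability $O(\pi m_1)=o(1)$. So whp $(1-o(1))p\binom ya$ of the $a$-sets are maximal faces of $\cT_B$ throughout the interval. This exceeds the rank $\binom{y-1}{a-1}$ of the boundary map. Thus they support a non-zero cycle, which cannot bound.

Suppose that $\mu\ge c$. If $a=1$, the interval is empty. If $a\ge2$, then $b+1$ given edges have between $a$ and $\log n$ common vertices with probability bounded away from $0$. With probability arbitrarily close to $1$, we find such a set $B$ among boundedly many edges. Fix an $a$-set $A\subset N(B)$. Since $\bar m'q^{a-1}\to\infty$ and $m_1q^a\log n\to0$, whp all $(a-1)$-subsets of $A$ are maximal faces of $\cT_B$ throughout the interval. So $\partial A$ does not bound.
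\end{proof}

\begin{lem}\label{lem:late}
Whp $\cH_m$ is not $j$-acyclic for any $m_1\le m<\tau_*$.
\end{lem}

\begin{proof}
By Corollary~\ref{cor:tau}, it suffices to show that wop Lemma~\ref{lem:nontrivial} applies to every copy $(A,B)$ of $M_{a,b}$ at these times.

Unless $a=1$ in case (C), we have $m_1\ge\bar m'\log^3n$. Then $\cD([m]\setminus I)$ is $(j-1)$-acyclic by Corollary~\ref{cor:stable} for $j-1$, or by Lemma~\ref{lem:conn}. If $a=1$ in case (C), the nerve has a complete $(j-1)$-skeleton. For any set $B'$ of $j+1$ edges, another edge meets all the sets $N(B'-e)$, $e\in B'$, with probability $n^{-o(1)}$. Since $m_1\ge n^\gamma$, wop some edge outside $I$ does so. Then $\partial B'$ bounds in the nerve, which is therefore $(j-1)$-acyclic.

The set $A$ is a maximal face of $\cT_B$. It remains to find $v\in N(B)\setminus A$ such that each $A-x+v$, $x\in A$, lies in an edge of $[m_1]\setminus B$; then $\partial(A+v)$ does not bound. Outside case (C), any $v$ will do. In case (C), write $A=\{x_1,\dots,x_a\}$ and split $[m_1]\setminus B$ into $a$ equal groups. Take $Y_0\subset N(B)\setminus A$ with $|Y_0|=n^\gamma\le1/q$. Let $Y_i$ consist of those $v\in Y_{i-1}$ for which $A-x_i+v$ lies in an edge of the $i$-th group. Until half of $Y_{i-1}$ has been reached, each edge reaches a new vertex with probability at least $cq^a|Y_{i-1}|$. Since $m_1q^a\ge c/\log^2n$, wop $|Y_i|\ge|Y_{i-1}|/\log^3n$. So $Y_a\ne\emptyset$.
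\end{proof}

\section{The supercritical case}\label{sec:super}

This section, which does not use Section~\ref{sec:sub}, proves the following.

\begin{prop}\label{prop:super}\leavevmode
\begin{enumerate}
\item[(i)] Whp, at every time $m\in[m_-,m_+]$ with no principal obstruction, $\cH_m$ is $j$-acyclic and has no obstruction.
\item[(ii)] Wop $\cD_m$ is $j$-acyclic for all $m\in[\bar m\log^2n,m_+]$.
\end{enumerate}
\end{prop}

\begin{cor}\label{cor:stable}
Wop $\cD([m]\setminus I)$ is $j$-acyclic for all $m\ge m_+$ and $|I|\le j+1$.
\end{cor}

\begin{proof}
Fix $j+2$ disjoint sets $F\subset[m_+]$ of size $\bar m\log^2n$. By (ii), wop $\cD(F\cup D)$ is $j$-acyclic for each $F$ and every set $D$ of at most $j+1$ edges. Apply Lemma~\ref{lem:cone} to the augmented chain complex of the nerve, labelling a face by its part outside $F$. Every superset of $F$ then generates a $j$-acyclic complex, and one of the sets $F$ avoids $I$.
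\end{proof}

Together with Lemma~\ref{lem:gone} and Corollary~\ref{cor:tau}, these statements show that whp $\tau=\tau_*$ and $\cH_m$ is $j$-acyclic for all $m\ge\tau$. With Lemmas~\ref{lem:early} and~\ref{lem:late}, this proves Theorems~\ref{thm:threshold} and~\ref{thm:hit}.

Put $m_0=m_-$ when proving (i), and $m_0=\bar m\log^2n$ when proving (ii). Sections~\ref{sec:rows}--\ref{sec:local} treat cases (B) and (C), and part (i) in case (D). Section~\ref{sec:thin} treats the rest.

\subsection{Rows, columns and poor cells}\label{sec:rows}

We view the incidence relation at time $m_+$ as a matrix with row set $E$ and column set $V$, and use $N(\cdot)$ for common neighbourhoods on either side.
\begin{itemize}
\item In cases (B) and (D), rows are edges and columns are vertices. Put $(\alpha,\beta)=(a,b)$, $M=m_0$ and $V_0=V$.
\item In case (C), rows are vertices and columns are edges. Put $(\alpha,\beta)=(b,a)$, $M=n$ and $V_0=[m_0]$.
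\end{itemize}
At a time $m\in[m_0,m_+]$, the rows present form a set $[M']$ with $M'\ge M$, and the columns present form a set $V'\supset V_0$. With $U=|V_0|q^\beta$,
\begin{equation}\label{eq:par}
|V|q^{\beta+1}\le n^{-\gamma},\qquad Mq^\alpha\ge n^\gamma,\qquad Mq^{\alpha+1}U\ge c\log n.
\end{equation}
Let $E_i=[(1-(\beta+2-i)\eta)M]$ for $0\le i\le\beta+1$, and let $k=\eta\min(r,\log n)$.

An \emph{auxiliary row} is a random subset of $V$, independent of the hypergraph. It is uniform of size $(1-\eta)r$ in cases (B) and (D), and binomial of density $(1-\eta)q$ in case (C). Take independent auxiliary rows $Q_1,\dots,Q_\beta$, and put $V_t=V_0\cap Q_1\cap\dots\cap Q_t$.

A \emph{$t$-cell} is a pair $(A,B)$ of $\alpha$ columns and $\beta-t$ rows with $A\subset N(B)$; so the $0$-cells are the cells. It is \emph{poor} if it does not have $k$ disjoint extensions $(v,e)$ with $v\in V_t$ and $e\in E_0$. A \emph{block} is a set $B$ of $\beta$ rows, and its columns are those in $N(B)$. It is \emph{bad} if it belongs to a poor $0$-cell. We call the situation \emph{dense} in case (C) with $\mu\to\infty$, and in case (D) with $c_0=a+1$.

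\begin{lem}\label{lem:scatter}
Whp the following hold, for some constant $C_0$.
\begin{enumerate}
\item[(S1)] Any $\beta+1$ rows, auxiliary or not, share at most $1/\eta$ columns. Any $\alpha$ columns lie in more than $\beta$ rows of $[M]$. Every $t$-cell $(A,B)$ that is not poor has $|N(B)\cap V_t|\ge\eta^2U$.
\item[(S2)] No $t$-cell with $t\ge1$ is poor.
\item[(S3)] Distinct bad blocks are disjoint and have no common column. No column of a bad block lies in $Q_1$. Each row shares columns with at most $C_0$ bad blocks.
\item[(S4)] Unless the situation is dense, no block belongs to two poor cells.
\end{enumerate}
If $m_0=\bar m\log^2n$, then wop these statements hold and there is no bad block.
\end{lem}

\begin{proof}
The first two parts of (S1) hold wop by~\eqref{eq:par}. If $U\le\eta^{-1}\log n$, the third follows from $k\ge\eta^2U$. Otherwise it holds wop by concentration.

We next bound the probability that given cells are poor. These bounds hold conditionally on boundedly many incidences, up to an additive $n^{-\omega(1)}$.

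In cases (B) and (C), put $\Lambda=\pi m_0$. Expose the edges involved in the conditioning, and in case (B) the auxiliary rows. Then expose the other edges one by one, collecting disjoint extensions greedily. Wop a $t$-cell has $(1+o(1))u$ vertices available for extensions, and $k=o(u)$. So while it has fewer than $k$ extensions, each of $(1-o(1))m_0$ edges supplies a new one with probability $(1-o(1))\pi$. By~\eqref{eq:tail}, it is poor with probability at most $e^{-(1-o(1))\Lambda}$.

For several $0$-cells, count the edges that supply a new extension to at least one of them. For $h$ cells with distinct vertex sets this gives $e^{-(h-o(1))\Lambda}$, since an edge contains two of these sets with probability $O(q^{a+1})=o(\pi)$. Two cells with the same vertex set have $(2-o(1))u$ available vertices together, which gives $\exp(-(1+e^{-\mu}-o(1))\Lambda)$.

In case (D), put $\lambda=\lambda(m_0)$ and $\Lambda=u(1-e^{-\lambda})$. Expose the vertices involved, and then $(1-\eta)n$ further vertices, using (V). Each cell has $(1+o(1))m_0q^a$ available edges, so each vertex supplies a new extension with probability at least $(1-o(1))q^b(1-e^{-\lambda})$. The same bounds follow, with edge sets in place of vertex sets and $\lambda$ in place of $\mu$.

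In all cases, $h$ disjoint cells are poor with probability at most $e^{-(h-o(1))\Lambda}$. The bound for $h=2$ also holds for any two cells with distinct blocks. If $m_0=\bar m\log^2n$, then $\Lambda\gg\log n$ and we are done. Otherwise $\Lambda\sim\bar\Lambda$, so the expected number of poor $0$-cells is at most $n^{o(1)}$. The rest consists of first moment bounds using~\eqref{eq:par}.

The number of $t$-cells is smaller than that of $0$-cells by a factor of order $(|E|q^\alpha)^t$, which gives (S2). If two cells with distinct blocks share $\alpha'$ columns and $\beta'$ rows, with $\alpha'+\beta'>0$, we gain a factor $|V|^{\alpha'}(|E|q^{\alpha'})^{\beta'}\ge n^\gamma$. Requiring a column of one bad block to belong to a disjoint one, or to $Q_1$, multiplies the expectation by $O(q+|V|q^{\beta+1})\le n^{-\gamma}$. Likewise, the expected number of rows that meet $h$ other, disjoint bad blocks in distinct columns is at most $|E|n^{-\gamma h+o(1)}$. This proves (S3).

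For (S4) in case (B), two cells in one block have distinct vertex sets, and the same gain applies. In cases (C) and (D), a block wop has $n^{o(1)}$ columns. If the situation is not dense, a second poor cell costs a further factor $e^{-c\Lambda}$.
\end{proof}

\subsection{Killing homology with new rows}

For a set $Y$ of columns, let $Z(Y)$ be the group generated by the boundaries of the $(\alpha+1)$-subsets of $Y$. These are the cycles on the $\alpha$-subsets of $Y$. For any $w\in Y$ and $z\in Z(Y)$, with suitable orientations,
\begin{equation}\label{eq:basis}
z=\sum_{A\not\ni w}z_A\,\partial(w+A),
\end{equation}
and the elements $\partial(w+A)$ form a basis of $Z(Y)$.

Let $R\subset V$, and let $\cK$ be a downward-closed family of sets of rows. Put $R_B=R\cap N(B)$, with $R_\emptyset=R$, and define
\[
\cG_i(R,\cK)=\bigoplus_{B\in\cK,\ |B|=i}Z(R_B).
\]
The differential is the alternating sum of the inclusions $Z(R_B)\to Z(R_{B-e})$. We write $H_i(R,\cK)$ for the homology and $z\otimes B$ for $z$ in the summand $B$. A set $F$ of rows stands for the family of all its subsets.

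\begin{lem}\label{lem:G}
At any time $m\ge m_0$ we have $H_i(V',[M'])\cong\tilde H_{\alpha+i-1}(\cD_m)$ for $i\ge1$. If $H_0(V',[M'])=0$, then $\cD_m$ is $(\alpha-1)$-acyclic.
\end{lem}

\begin{proof}
Write $Z^\alpha$ and $\cG^\alpha$ to show the dependence on $\alpha\ge0$. Then $\cG^0$ is the augmented chain complex of the nerve of the rows, shifted by one. Let $C^{\alpha+1}(Y)$ be free on the $(\alpha+1)$-subsets of $Y$. The exact sequences
\[
0\to Z^{\alpha+1}(Y)\to C^{\alpha+1}(Y)\to Z^\alpha(Y)\to0
\]
give an exact sequence of complexes. The middle one is a direct sum of augmented chain complexes of simplices $N(A)$, possibly empty, so it has no homology in positive degree. Hence $H_i(\cG^{\alpha+1})\cong H_{i+1}(\cG^\alpha)$ for $i\ge1$, and the first claim follows.

If $H_0=0$, then $Z(V')=\sum_eZ(V'\cap N(e))$. So the complex on the columns generated by the rows has a complete $(\alpha-1)$-skeleton, and all its $(\alpha-1)$-cycles bound. It has the same homology as $\cD_m$.
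\end{proof}

\begin{definition}
The pair $(R,\cK)$ is \emph{$i$-robust} if the following hold.
\begin{itemize}
\item $|R_B|\le2/\eta$ for every set $B$ of $i+1$ rows that occur in $\cK$.
\item Let $B\in\cK$ with $|B|=i$, and let $A$ be an $\alpha$-subset of $R_B$. Then $|R_B|\ge\eta^3U$, and $(A,B)$ has $k/2$ disjoint extensions $(v,e)$ with $v\in R$ and $B+e\in\cK$.
\end{itemize}
A set $R_0\subset R$ is an \emph{$i$-base} if the following hold.
\begin{itemize}
\item $R_0$ meets $R_B$ whenever $B\in\cK$, $|B|<i$ and $|R_B|>\alpha$.
\item $H_h(R_0\cup D,\cK)=0$ for all $h<i$ and all $D\subset R$ with $|D|\le\alpha$.
\end{itemize}
\end{definition}

Given an $i$-base, use~\eqref{eq:basis} with $w\in R_0$, and label $\partial(w+A)\otimes B$ by $A\setminus R_0$. Lemma~\ref{lem:cone} gives $H_h(R,\cK)=0$ for $h<i$. It also gives a projection $P$ onto the $i$-cycles that preserves each $\cG_i(R_0\cup D,\cK)$.

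The next lemma is the heart of the proof. A new row extends a given cell with probability about $q^{\alpha+1}U$. In a robust pair, a small part of a row already does much better.

\begin{lem}\label{lem:sample}
Let $(R,\cK)$ be $i$-robust. Let $\varphi\colon\cG_i(R,\cK)\to L$ be a homomorphism to a vector space, which vanishes on boundaries and whose image spans $L$. Let $\ell=\eta q|V|/10$, and let $T$ be a uniform $3\ell$-subset of $V$. Then
\[
\EE\dim\bigl\langle\varphi\bigl(\cG_i(R\cap T,\cK)\bigr)\bigr\rangle\ge\eta^{-2}q^{\alpha+1}U\dim L.
\]
\end{lem}

\begin{proof}
By the dimension of a subgroup we mean that of the span of its image. Put $\delta=\ell/|V|$ and $s=\eta^{\alpha+7}$. Let $W_1$ and $W_2$ be independent uniform subsets of $V$, of sizes $s|V|/U$ and $s|V|$. Both sizes exceed $\ell$ by~\eqref{eq:par}. Define two subgroups of $\cG_i$.
\begin{itemize}
\item $\cA_1$ is the sum of the summands $Z(R_B)$ with $R_B\cap W_1\ne\emptyset$.
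\item $\cA_2$ is the sum, over all $B$ with $|R_B\cap W_2|\ge s\eta^3U/2$, of the groups of cycles in $Z(R_B)$ supported on $\alpha$-sets that meet $W_2$.
\end{itemize}

\emph{Step 1: $\EE\dim\cA_1+\EE\dim\cA_2\ge\frac12\dim L$.} We can choose a basis of $L$ among the images of the generators $\partial A'\otimes B$. So it suffices to show that each generator lies in $\cA_1+\cA_2$ modulo boundaries with probability $1-o(1)$.

For an $\alpha$-subset $A$ of $A'$, take $h=\eta^{-1}(s\eta^3)^{-i-1}$ disjoint extensions $(v,e)$. The $hi$ sets $R_{B+e-f}$, $f\in B$, have size at least $\eta^3U$ and pairwise intersections of size at most $2/\eta$. So they have pairwise disjoint subsets of size $\eta^3U/2$. Say that $(v,e)$ \emph{succeeds} if $v\in W_2$ and $W_1$ meets the $i$ subsets belonging to $e$. With probability $1-o(1)$, the sets $W_1$ and $W_2$ contain binomial sets of half their densities. For these, the extensions succeed independently, each with probability at least $c(s\eta^3)^{i+1}$.

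So with probability $1-o(1)$, every $A$ has a successful extension $(v_A,e_A)$, and $|R_B\cap W_2|\ge s\eta^3U/2$. The boundary of $\partial(A+v_A)\otimes(B+e_A)$ shows that $\partial(A+v_A)\otimes B$ lies in $\cA_1$ modulo boundaries. Subtracting these elements from $\partial A'\otimes B$, with suitable signs, leaves an element of $\cA_2$.

\emph{Step 2: sampling from $\cA_1$.} Any random set of at most $3\ell$ columns with a permutation-invariant law can be coupled to lie in $T$. Given $W_1$, take independent uniform $\ell$-sets $T_1\subset W_1$ and $T_3\subset V$. The group $\cA_1$ is generated by elements $\partial(w+A)\otimes B$ with $w\in W_1$. Choose a basis of its image among them. For each, $w\in T_1$ and $A\subset T_3$ with probability at least $c(\delta U/s)\delta^\alpha$. So the expectation in the lemma is at least $c\delta^{\alpha+1}(U/s)\,\EE\dim\cA_1$.

\emph{Step 3: sampling from $\cA_2$.} Given $W_2$, take instead independent uniform $\ell$-sets $T_1,T_2\subset W_2$ and $T_3\subset V$. Order the summands of $\cA_2$, and consider the image of each modulo the images of the earlier ones. The sampled dimension is at least the sum of the sampled dimensions in these successive quotients.

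For the summand $B$, the set $T_1$ contains some $w\in R_B$ with probability at least $c\delta\eta^3U$. Condition on such a $T_1$. By~\eqref{eq:basis}, the summand is generated by the elements $\partial(w+A)$ with $A\cap W_2\ne\emptyset$. Each such $A$ lies in $T_2\cup T_3$ with probability at least $c\delta^\alpha/s$. Choosing a basis as before, the expectation in the lemma is at least $c\eta^3\delta^{\alpha+1}(U/s)\,\EE\dim\cA_2$.

Since $\eta^3\delta^{\alpha+1}/s\asymp\eta^{-3}q^{\alpha+1}$, the three steps prove the lemma.
\end{proof}

\begin{lem}\label{lem:kill}
Let $0\le i\le\beta$, and let $J$ be a fixed bounded set of rows. Let $R$ and $\cK\subset2^{E_i\setminus J}$ be determined by the rows in $E_i\cup J$ and by $Q_1,\dots,Q_\beta$. Wop the following holds. If $(R,\cK)$ is $i$-robust, and a new auxiliary row contains an $i$-base with probability at least $1/2$, then the map $H_i(R,\cK)\to H_i(R,E_{i+1}\setminus J)$ is zero.
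\end{lem}

\begin{proof}
Expose $E_i\cup J$ and $Q_1,\dots,Q_\beta$. We can attach independent pairs $(Q,T)$ to the other rows $e\in E_{i+1}$, where $Q$ is an auxiliary row and $T$ is an independent uniform $3\ell$-set. We do so in such a way that $N(e)\supset Q\cup T$ whenever an independent fair coin shows heads. In cases (B) and (D) this is clear. In case (C) it is wop possible by (V), because the row contains the union of independent binomial sets of densities $(1-\eta)q$ and $\eta q/2$.

On heads, let $Z_e$ be the group of $i$-cycles of $\cG(R\cap(Q\cup T),\cK)$, and otherwise let $Z_e=0$. These cycles bound once $e$ is added, by coning with $e$. If $Q$ contains a base, then on heads $Z_e$ contains $P\,\cG_i(R\cap T,\cK)$, and $P$ does not depend on $T$. Applying Lemma~\ref{lem:sample} to $\varphi\circ P$ verifies the hypothesis of Lemma~\ref{lem:gen}, with $Z_0$ the group of boundaries and $\theta=\eta^{-2}q^{\alpha+1}U/4$. Finally, $\theta\eta M\gg\log n$ by~\eqref{eq:par}.
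\end{proof}

\subsection{Only bad blocks carry homology}

For a block $B\subset[M']$ define its \emph{local group}
\[
L_B=H_0\bigl(V'\cap N(B),\,[M']\setminus B\bigr).
\]

\begin{prop}\label{prop:structure}
Whp, and wop if $m_0=\bar m\log^2n$, the following holds for all $m\in[m_0,m_+]$. The complex $\cD_m$ is $(j-1)$-acyclic, and $H_j(\cD_m)$ embeds in the direct sum of the local groups of the bad blocks.
\end{prop}

\begin{proof}
Let $\mathcal E$ be the event that (S1)--(S4) hold, and that Lemma~\ref{lem:kill} holds in all of the polynomially many instances used here and in Section~\ref{sec:local}. Given the hypergraph, call $(Q_1,\dots,Q_\beta)$ \emph{good} if $\mathcal E$ holds. Call a shorter sequence good if a new auxiliary row extends it to a good sequence with probability at least $1/2$. By Markov's inequality, the empty sequence is good with probability at least $1-2^\beta\Pr(\neg\mathcal E)$. Assume that it is. The rest of the proof is deterministic.

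\medskip\noindent\textbf{Claim.}
\emph{Let $(Q_1,\dots,Q_t)$ be good. Let $I,W$ be sets of rows with $|W|\le\beta C_0$, such that $i=\beta-t-|I|$ satisfies $0\le i<\beta$. Let $F=[M'']\setminus(I\cup W)$, where $M''\ge|E_{i+1}|$.}
\begin{itemize}
\item \emph{If $t\ge1$, let $R=(V_t\cup D)\cap N(I)$, where $|D|\le\alpha$.}
\item \emph{If $t=0$, let $R=V'\cap N(I)$, and assume that no bad block $B$ satisfies $I\subset B\subset I\cup F$.}
\end{itemize}
\emph{Then $H_h(R,F)=0$ for all $h\le i$.}
\medskip

We use induction on $i$. The empty set is a $0$-base. For $i\ge1$, every good choice of $Q_{t+1}$ gives an $i$-base $V_{t+1}\cap N(I)$, both for $(R,F)$ and for $(R,F\cap E_i)$. The homological condition is the induction hypothesis. For the other condition, let $|B|=i-h$ with $h\ge1$, and let $A\subset R_B$ be an $\alpha$-set. By (S2), for any good continuation, the $(t+h)$-cell $(A,B\cup I)$ has an extension in $V_{t+h}\subset V_{t+1}$. The existence of a base gives $H_h(R,F)=0$ for $h<i$.

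The pair $(R,F\cap E_i)$ is $i$-robust, by (S1) together with (S2) or the assumption on bad blocks. So $H_i(R,F\cap E_i)\to H_i(R,F)$ is zero by Lemma~\ref{lem:kill}. This map is also onto. To see this, add the remaining rows $e$ in order. Each quotient complex is $\cG(R\cap N(e),F\cap[e-1])$, shifted by one. For $i\ge1$, its homology in degree $i$ vanishes by the induction hypothesis for $I+e$. For $i=0$ it vanishes trivially. This proves the claim.

\medskip
Let $\cK$ consist of the subsets of $[M']$ that contain no bad block, and let $\cK'$ be its restriction to $E_\beta$. For good $Q_1$ and $|D|\le\alpha$, a bad block has at most $\alpha$ columns in $V_1\cup D$ by (S3), so its summand there is zero. The claim with $t=1$ thus shows that $V_1$ is a $\beta$-base for both $(V',[M'])$ and $(V',\cK')$. By Lemma~\ref{lem:G}, $\cD_m$ is $(j-1)$-acyclic.

The pair $(V',\cK')$ is $\beta$-robust. Indeed, an $\alpha$-set lies in $N(B)$ for at most one bad block $B$, so each cell loses at most one of its $k$ extensions. By Lemma~\ref{lem:kill}, the map $H_\beta(V',\cK')\to H_\beta(V',[M'])$ is zero.

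Next we show that $H_\beta(V',\cK')\to H_\beta(V',\cK)$ is onto. Add the rows $e\notin E_\beta$ in order, and let $W$ be the union of the bad blocks that share a column with $e$. The quotient complex consists of the summands $B+e\in\cK$ with $B\subset[e-1]$. Filter it by $|B\cap W|$. The graded pieces are the complexes
\[
\cG\bigl(V'\cap N(J+e),\,[e-1]\setminus W\bigr),\qquad J\subset W\cap[e-1],\quad J+e\in\cK,
\]
shifted by $|J|+1$. Every bad block containing $e$ lies in $W$, so the claim applies with $I=J+e$ whenever $|I|\le\beta$. Hence no piece has homology in total degree $\beta$, as required.

It follows that $H_\beta(V',\cK)\to H_\beta(V',[M'])\cong H_j(\cD_m)$ is zero. So $H_j(\cD_m)$ embeds in the homology in degree $\beta$ of $\cG(V',[M'])/\cG(V',\cK)$. By (S3), a set of rows with a non-zero summand contains at most one bad block. This homology is therefore the direct sum of the local groups.
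\end{proof}

This proves Proposition~\ref{prop:super}(ii) in cases (B) and (C).

\subsection{The local groups}\label{sec:local}

We now prove Proposition~\ref{prop:super}(i) in cases (B)--(D).

By Lemma~\ref{lem:gone}, a non-principal obstruction consists of a set $A'$ of $\alpha+1$ columns and a set $B'$ of $\beta-1$ rows. Each further row $e$ containing $A'$ gives a block $B'+e$ whose set of present columns is exactly $A'$. Such a block is bad, so by (S3) there is only one such $e$. Then $(A'-x,B'+e)$ is a principal obstruction for any $x\in A'$.

It remains to show that whp all local groups of bad blocks vanish whenever there is no principal obstruction. Let $B$ be a bad block and $Y=V'\cap N(B)$.

\emph{The situation is not dense.} By (S4) there is a unique poor cell $(A,B)$. For $x\in A$, the pair $(Y-x,E_0\setminus B)$ is $0$-robust, so $Z(Y-x)$ maps to zero in $L_B$ by Lemma~\ref{lem:kill}. Suppose that $L_B\ne0$. Then $A\subsetneq Y$. By~\eqref{eq:basis} with $w\notin A$, every cycle with coefficient $0$ on $A$ maps to zero. An extension of $(A,B)$ would also kill a cycle with coefficient $1$ on $A$. So there is none, and $(A,B)$ is a copy of $M_{a,b}$.

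\emph{The situation is dense.} Call an $(\alpha+1)$-subset of $Y$ \emph{missing} if it lies in no present row outside $B$. If $L_B\ne0$, apply Lemma~\ref{lem:support} to the sets whose boundary is non-zero in $L_B$; these are all missing. The first alternative gives a copy of $M_{a,b}$. Call $B$ \emph{irregular} if one of the families in the second alternative is missing. We show that whp no block is irregular at any time in $[\tau_*,m_+]$.

In case (D), put $\rho=Ce^{-\lambda(m_-)/(a+1)}=o(1)$. A block with $y$ columns is irregular at time $m$ with probability at most $2e^{-\lambda(m)(y-a)}\rho^{y-a-1}$, and adding edges cannot make it irregular. Since $\Phi(m_-)\to\infty$ and $\Phi(m+1)\sim\Phi(m)$, we can choose $m_2\in[m_-,\bar m]$ with $\Phi(m_2)\to\infty$ and $\rho\Phi(m_2)\to0$. Whp $\tau_*>m_2$ by Lemma~\ref{lem:persist}. Group the blocks dyadically by their last edge. The expected number that are irregular at some time from $m_2$ on is then $O(\rho\sum_i\Phi(2^im_2))$, which is $o(1)$ by~\eqref{eq:decay}.

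In case (C), a block is an $a$-set of vertices, and its columns are the edges through it. Let $d_m$ be their number at time $m$; wop $d_m\le\log^5n$. If $\mu>\log^2n$, wop nothing is missing. So let $\mu\le\log^2n$. Given that $y\le\log^5n$ edges contain the block, any $h\le2y$ given $(b+1)$-sets of them are missing with probability $(1+o(1))e^{-\mu h}$. To see this, sandwich the rest of each edge between binomial sets of densities $(1\pm n^{-1/5})q$, which fails with probability at most $\exp(-n^\gamma)$. In the binomial model, each vertex independently lies in one of the $h$ intersections with probability $(1+O(n^{-\gamma}))hq^{b+1}$. Put
\[
\rho=Ce^{-\mu/(b+1)},\qquad\Psi(m)=\binom na\sum_{b<y\le\log^5n}\Pr(d_m=y)\,e^{-\mu(y-b)}.
\]
The sequence of edges through a block is independent of their arrival times. So the expected number of blocks that are irregular at some time in $[m,m_+]$ is at most $o(1)$ plus
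\[
2\binom na\sum_{b+2\le y\le\log^5n}\Pr(d_m\le y)\,e^{-\mu(y-b)}\rho^{y-b-1}=O(\rho\Psi(m)).
\]
Here we used $\Pr(d_m\le b)\le\Pr(d_m=b+1)$ for $m\ge m_-$.

If $\rho\Psi(m_-)\to0$, we are done. Otherwise, since $\Psi(m+1)\ge\Psi(m)/2$ and $\Psi(m_+)\to0$, we can choose $m_2\ge m_-$ with $\Psi(m_2)\to\infty$ and $\rho\Psi(m_2)\to0$. It suffices to show that whp $\tau_*>m_2$. Count the blocks with $b<d_{m_2}\le\log^5n$ whose first $b$ edges give a cell with no extension at time $m_2$. The mean is asymptotic to $\Psi(m_2)$. Pairs of such blocks in a common edge have expected number $o(1)$, by the calculation for (S3). For the other pairs, the joint probability is at most $1+o(1)$ times the product. This follows from the multinomial distribution of the two degrees, because $m_+q^{a+1}\le n^{-\gamma}$. By Chebyshev's inequality, whp there is a copy of $M_{a,b}$ at time $m_2$.

\subsection{Thin sets}\label{sec:thin}

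It remains to treat cases (A) and (E), and part (ii) in case (D). Here the expected number $\lambda$ of edges in $[m_0]$ through an $(a+1)$-set is at least $c\log n$.

Put $k=\eta\log n$, and $t_i=(1-(b-i)\eta)m_0$ for $0\le i\le b$. An $(a+1)$-set is \emph{thin} if it lies in fewer than $k$ of the first $t_0$ edges. By~\eqref{eq:tail}, even after exposing boundedly many edges,
\begin{equation}\label{eq:thin}
\Pr(h\text{ given sets are all thin})\le e^{-(1-o(1))\lambda h}\qquad\text{for }h\le\log n.
\end{equation}
In particular, if $m_0=\bar m\log^2n$, wop there are no thin sets.

Let $\cY$ be the complex of all sets that contain no thin set, and let $\cX_m=\cD_m\cap\cY$. Square brackets denote induced subcomplexes. Let $\cF$ be a family of thin sets, and let $D$ be a set of at most $j+1$ vertices containing no member of $\cF$. Write $\cY^\cF_D[Y]$ for the complex of all $\sigma\subset Y\setminus D$ such that $\sigma\cup D$ contains no member of $\cF$. We omit $\cF$ when it consists of all thin sets.

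\begin{lem}\label{lem:apex}
Fix a set $R$ of vertices. Wop $\cY_D^\cF[R\cap N(B)]$ is $j$-acyclic for all such $\cF$ and $D$, and for all sets $B$ of at most $b$ edges with $|R\cap N(B)|\ge\eta^{-2}$.
\end{lem}

\begin{proof}
Let $S$ consist of the first $\eta^{-2}$ vertices of $R\cap N(B)$. By~\eqref{eq:thin}, wop $S\cup D\cup D'$ contains at most $1/\eta$ thin sets, for all $D,D'$ of size at most $j+1$. Some vertex of $S\setminus D$ lies in none of them, so $\cY^\cF_D[S\cup D']$ is a cone. Apply Lemma~\ref{lem:cone}, labelling a face by its part outside $S$.
\end{proof}

We shall apply statements about fixed sets to independent random sets. By Markov's inequality, wop the edges are such that the statement holds with conditional probability $1-o(1)$.

\begin{lem}\label{lem:thick}
In cases (D) and (E), let $-1\le i\le b-1$, and fix a vertex set $R$ with $|R|\asymp uq^{-i-1}$. Wop $\cX_m[R]$ is $(a+i)$-acyclic for all $m\in[t_{i+1},m_+]$. In particular, $\cX_m$ is $j$-acyclic for all $m\in[m_0,m_+]$.
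\end{lem}

\begin{proof}
Wop $\cX_{t_0}$ contains the $a$-skeleton of $\cY$, so the case $i=-1$ follows from Lemma~\ref{lem:apex}. Let $i\ge0$, and put $d=a+i$, $\cX=\cX_{t_i}[R]$ and $s=\eta^{j+3}$.

Let $R_0\subset R$ be uniform of size $q|R|/4$. By induction, $\cX_m[R_0\cup D]$ is $(d-1)$-acyclic for all $m\ge t_i$ and $|D|\le j$. Lemma~\ref{lem:cone} gives the vanishing below degree $d$. It also gives a projection $P$ onto the $d$-cycles of $\cX$, with $P\sigma$ supported in $R_0\cup\sigma$ for each face $\sigma$.

Independently, take uniform nested sets $R_1\subset R_2\subset R$ of sizes $q|R|/\eta$ and $s|R|$. Let $l\in\{1,2\}$, and let $D$ be a face of $\cX$ disjoint from $R_l$, with $|D|\le d+1$. The link of $D$ inside $R_l$ is the union of the complexes $\cY_D[R_l\cap e]$ over the edges $e\supset D$ in $[t_i]$. Wop any $i$ edges have at least $\eta^{-2}$ common vertices in $R_1$, since the mean is of order $\eta^{-1}\log n$. By Lemma~\ref{lem:apex}, the link has the homology of the nerve of this cover up to degree $i-1$, and the nerve has a complete $(i-1)$-skeleton. So the reduced homology of the link in degree $d-|D|$ vanishes if $|D|\ge a+2$.

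It also vanishes if $|D|=a+1$ and $l=2$. Indeed, $D$ lies in at least $k$ edges. Let $B'$ be a set of $i+1$ of them. Any other such edge $f$ has at least $\eta^{-2}$ vertices in each set $R_2\cap N(B'-e)$, $e\in B'$, except with probability $e^{-cs\log n}$. So wop some $f$ does. Then all the sets $B'-e+f$ are faces of the nerve, and $\partial B'$ bounds. For $i=0$ this says that the link is non-empty.

Now take a $d$-cycle, and let $D$ be a largest set that occurs as the part of one of its faces outside $R_l$. The faces with outside part $D$ give a cycle of degree $d-|D|$ in the link. Filling it replaces them by faces whose outside parts are proper subsets of $D$. We do this repeatedly, first for $l=2$ and then for $l=1$. Thus every $d$-cycle is homologous to one whose faces $\sigma$ satisfy
\[
|\sigma\setminus R_2|\le a\qquad\text{and}\qquad|\sigma\setminus R_1|\le a+1.
\]
The cycles $P\sigma$ for these faces therefore generate $H_d(\cX)$.

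Let $T$ be the union of three independent uniform sets of size $q|R|/12$, taken from $R_1$, $R_2$ and $R$. Each such $\sigma$ lies in $T$ with probability at least $c\eta^{j+1}q^{a+1}/s=c\eta^{-2}q^{a+1}$. The set $R_0\cup T$ has at most $q|R|/2$ elements and a permutation-invariant law. With probability at least $1/2$, a new edge $e$ has at least that many vertices in $R$, and it can then be coupled to contain $R_0\cup T$. In this event the $d$-cycles of $\cX[e\cap R]$ bound in $\cY[e\cap R]$. We apply Lemma~\ref{lem:gen} to the edges in $(t_i,t_{i+1}]$, choosing a basis of $L$ among the images of the cycles $P\sigma$. We get $\theta=c\eta^{-2}q^{a+1}$ and $\theta\eta m_0\gg\log n$. So wop $H_d(\cX)\to H_d(\cX_m[R])$ is zero for $m\ge t_{i+1}$.

This map is also onto. For $i=0$, no new $d$-faces appear. For $i\ge1$, the edge $e_m$ attaches the $j$-acyclic complex $\cY[e_m\cap R]$ along $\cX_{m-1}[e_m\cap R]$. The latter is wop $(d-1)$-acyclic by induction, so Mayer--Vietoris applies.
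\end{proof}

This proves Proposition~\ref{prop:super}(ii) in cases (D) and (E).

\begin{proof}[Proof of Proposition~\ref{prop:super}(i) in case (E)]
Here $m_+^be^{-u-\lambda}=n^{o(1)}$ and $m_+^b=n^{a+1+o(1)}$. Whp the following hold for $b$-sets $B\subset[m_+]$.
\begin{enumerate}
\item If $a+2\le|N(B)|\le\eta^{-2}$, then $N(B)$ contains fewer than $|N(B)|-a$ thin sets. By~\eqref{eq:thin}, the expected number of exceptions is at most $n^{o(1)}m_+^be^{-u-2\lambda}=o(1)$.
\item No thin set equals $N(B)$ for two different sets $B$. The two intersections are independent given the shared edges, so the expected number of exceptions is at most $n^{a+1+o(1)}e^{-\lambda-2u}=o(1)$.
\end{enumerate}

Pass from $\cX_m$ to $\cD_m$ by allowing the thin faces $D$ one at a time, and let $\cF$ be the family still forbidden. Each step has relative homology $\tilde H_{h-a-1}\bigl(\bigcup_{e\supset D}\cY_D^\cF[e]\bigr)$ in degree $h$. Let $y$ be the number of edges through $D$. By Lemma~\ref{lem:apex}, for $h\le j$ this is the homology of a nerve on $y$ vertices that contains all sets of size at most $b-1$. So it can be non-zero only for $h=j$. In that case Lemma~\ref{lem:support} shows that at least $y-b+1\ge1$ of the $b$-sets are not faces of the nerve.

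For such a $b$-set $B$ we have $|N(B)|<\eta^{-2}$, and each $v\in N(B)\setminus D$ lies in a thin subset of $D+v$. So $N(B)$ contains at least $|N(B)|-a$ thin sets, and the first property gives $N(B)=D$. The second then gives $y=b$. Thus $(D-x,B)$ is a copy of $M_{a,b}$ for any $x\in D$. If there is no principal obstruction, $\cH_m$ is therefore $j$-acyclic.

Finally, let $(D,B')$ be a copy of $M_{a+1,b-1}$. Each further edge through $D$ misses $N(B')\setminus D$ with probability $e^{-(1-o(1))u}$, so wop $D$ must be thin. By the second property there is only one further edge, and we again obtain a copy of $M_{a,b}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:super} in case (A)]
Here $a=j$, $m_+=n^{j+1+o(1)}$ and $(r-j)\lambda\ge(j+1-o(1))\log n$. By~\eqref{eq:thin}, the following hold whp, and wop in part (ii).
\begin{enumerate}
\item No edge of $[m_+]$ contains more than $r-j$ thin sets.
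\item No two edges that each contain $r-j$ thin sets share $j+1$ vertices. Such a pair would either contain $r-j+1$ thin sets, or share $j+2$ vertices. Both possibilities have expected number $o(1)$.
\item For every $j$-face $A$ of $\cY$, there are $\eta k/2$ vertices $v$ such that $A+v$ is a $(j+1)$-face of $\cX_{t_0}$. Indeed, each $(j+2)$-set lies in at most $1/\eta$ edges, so there are at least $\eta k$ candidates. If more than $r^2$ of them fail, then $r$ distinct edges through $A$ contain distinct thin sets. This has expected number at most $n^{j+1+o(1)}e^{-r\lambda}=o(1)$.
\end{enumerate}

We first show that all $j$-cycles of $\cY$ bound in $\cD_{m_0}$. Apply Lemma~\ref{lem:gen} to this group of cycles. Let $Z_0$ consist of the boundaries in $\cX_{t_0}$, and let a later edge $e$ contribute the boundaries in $\cY[e]$.

Take uniform nested vertex sets $Q\subset W$ of sizes $\eta^{-2}$ and $\eta^4n$. Lemmas~\ref{lem:apex} and~\ref{lem:cone} give a projection $P=\mathrm{id}-\psi\partial$ such that $PA$ is a boundary in $\cY[Q\cup A]$ for each $j$-face $A$. By the third property, each $A$ is, with probability $1-o(1)$, congruent modulo $Z_0$ to a combination of faces $A^*$ that meet $W$. Every $(j+2)$-subset of $Q\cup A^*$ meets $Q$ and has two vertices in $W$. Hence the expected number of $(j+1)$-faces $A'$ of $\cY$ with these two properties and with $\varphi(\partial A')\ne0$ is at least $\frac12\dim L$.

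A given $A'$ has the two properties with probability $O(\eta^2/n)$. So at least $c\eta^{-2}n\dim L$ faces have $\varphi(\partial A')\ne0$, and we may take $\theta=c\eta^{-2}n^{-j-1}$. Since $\theta\eta m_0\gg\log n$, Lemma~\ref{lem:gen} applies.

The complex $\cY$ is $j$-acyclic and has a complete $(j-1)$-skeleton, and its $j$-skeleton lies in $\cD_m$. So $\cD_m$ is $(j-1)$-acyclic. If $H_j(\cD_m)\ne0$, take a non-trivial $j$-cocycle $f$ over some field. The cohomologous cocycle $f-f\psi\partial$ agrees with $f\circ P=0$ on $\cY$, so it is supported on thin sets. This proves (ii).

For (i), Lemma~\ref{lem:support} and the first property show that the support inside any edge is either empty or consists of all $r-j$ supersets of a $j$-set. By the second property, these supersets lie in no other edge. This is a copy of $M_{j,1}$. Other types are excluded by Lemma~\ref{lem:gone}.
\end{proof}

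\section{Concluding remarks}

\subsection{Repeated edges}\label{sec:repeat}

Skipping repeated edges gives the usual random hypergraph process. If $r\to\infty$ and $r\le n/2$, whp there are no repetitions among the first $n^{j+3}$ edges. For bounded $r$, whp only $o(\bar m)$ edges are repetitions by time $2\bar m$. The second property in the last proof shows that whp they do not affect which obstructions exist from time $m_-$ on. In particular, $r=3$ and $j=1$ give the hitting time statement of~\cite{CHKS}, with $\bar m\sim\frac16n^2\log n$.

\subsection{Open problems}

The degree $j$ is fixed throughout, and our estimates lose powers of $\eta$ that depend on it. It would be interesting to know how fast $j$ may grow in Theorem~\ref{thm:hit}. We have also located $\tau$ only to first order. Theorem~\ref{thm:hit} reduces finer questions about $\tau$ to counting obstructions, and we expect a Poisson law in the critical window, as proved for bounded $r$ in~\cite{CDKS1,CDKS2}.

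\end{document}
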